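\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}

\begin{document}
\title{Quantum Cohomology of Rational Surfaces beyond the Del Pezzo Range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Crauder and Miranda defined a quantum product on a rational surface using the degrees of the loci of nodal rational curves, and proved it associative for general blowups of the plane at up to six points. We prove associativity for nine very general points, the first case in which infinitely many classes contribute. Every rigid rational curve on this surface turns out to be nodal, and all of its genus zero Gromov--Witten invariants are enumerative, including those not covered by the theorem of G\"ottsche and Pandharipande. For any number of very general points we show that a general rational curve which moves is nodal. Associativity is then equivalent to the nodality of the rigid curves, and it holds through degree ten. We also determine exactly which Del Pezzo surfaces have an associative product.
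\end{abstract}

\tableofcontents

\section*{Introduction}

This article is concerned with the associativity of the quantum product of Crauder and Miranda \cite{CM}. The structure constants of that product are the degrees of the loci of irreducible \emph{nodal} rational curves in the linear systems of a complex rational surface. Write $X_n$ for the blowup of the plane at $n$ very general points. The main theorem of \cite{CM} is that the product is associative for $\PP^1\times\PP^1$ and for $X_n$ with $n\le 6$, and an approach to all $n$ is proposed there.

The product defined by Gromov--Witten invariants is now known to be associative on every smooth projective variety \cite{RT,Be,LT}. The remaining question is whether these invariants count nodal curves. The closest earlier work is that of G\"ottsche and Pandharipande \cite{GP}. By their Theorem 4.1, the invariant of a class $\beta=dH-\sum m_iE_i$ on $X_n$ counts \emph{immersed} rational curves if $-K\cdot\beta\ge2$, or if some $m_i$ is $1$ or $2$. They deduce that all invariants are enumerative for $n\le8$ and for $d\le10$. Their theorem does not exclude tacnodes or triple points. From $n=9$ on, there are also infinitely many classes for which it does not exclude cusps. For Del Pezzo surfaces there are further results in \cite{Te,IKS,DS}, and we regard the general surfaces with $n\le8$ as known.

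In Section \ref{sec:product} we recall the product and compare it with Gromov--Witten theory. In Section \ref{sec:moving} we treat the rational curves which move. We prove that the general one is nodal whenever the surface has a smooth anticanonical curve meeting every other curve. The deformation theory there is standard, and the use of a cubic through the blown up points comes from \cite{GP}, where it is credited to Koll\'ar and to Caporaso and Harris. The new step is a residue argument which rules out tacnodes in one-parameter families. In Section \ref{sec:criterion} we deduce that associativity is equivalent to the nodality of the rigid rational curves. In particular the product of a Del Pezzo surface is associative unless the surface has degree one and carries a cuspidal anticanonical curve.

Sections \ref{sec:chain} and \ref{sec:nine} contain the main result, Theorem \ref{thm:nine}: \emph{the product is associative on $X_9$}. More precisely, the blowup of a Del Pezzo surface $Z$ of degree one at a very general point has an associative product if and only if $|-K_Z|$ has no cuspidal member. We degenerate to a rational elliptic surface and unwind each nodal fiber into a chain of $(-2)$-curves. Both ideas are due to Bryan and Leung \cite{BL}, who computed the Gromov--Witten invariants of $X_9$ with them. Chen \cite{Ch} used the analogous degeneration to prove that rational curves in the primitive class of a general K3 surface are nodal. Our local analysis differs from his sequence of blowups. We write the branches of the curve as graphs in a deformation of an $A_m$ singularity, and we separate their intersection points by orders of vanishing.

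In Section \ref{sec:general} we take $n$ arbitrary. All products involving the class of a point agree with the Gromov--Witten products, and associativity holds modulo classes of degree at least $11$. One would like full associativity for every $n$, and \emph{we do not prove this for $n\ge10$}. We reduce it to a statement about rigid curves with at least ten assigned points, all of multiplicity at least three. Section \ref{sec:enum} gives enumerative consequences.

\section{The quantum product and good classes}
\label{sec:product}

Let $X$ be a smooth projective rational surface over $\mathbb C$. For $\beta\in\Pic X$ put $k(\beta)=-K_X\cdot\beta$. A \emph{rational curve} is an integral curve of geometric genus zero, and smooth curves count as nodal. All stable maps have genus zero. ``Very general'' means outside a countable union of proper closed subsets.

Suppose $k=k(\beta)\ge1$, and let $\cR_\beta\subset|\beta|$ be the locus of nodal rational curves. The normalization of such a curve has normal bundle $\cO_{\PP^1}(k-2)$. Hence $\cR_\beta$ is empty or smooth of pure dimension $k-1$. Let $N(\beta)$ be the degree of its closure, or $0$ if it is empty.

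Let $Q$ be the ring of formal series $\sum c_\beta q^\beta$ over the effective classes, with integer coefficients. The product $*$ of \cite[Sections 3, 5 and 11]{CM} is the commutative $Q$-bilinear product on cohomology with coefficients in $Q$ which has identity $1=[X]$ and satisfies
\begin{equation}\label{eq:product}
\begin{aligned}
D_1*D_2&=(D_1\cdot D_2)\,p+\sum_{k(\beta)=1}N(\beta)(\beta\cdot D_1)(\beta\cdot D_2)\,\beta\,q^\beta\\
&\qquad\qquad+\sum_{k(\beta)=2}N(\beta)(\beta\cdot D_1)(\beta\cdot D_2)\,q^\beta,\\
D*p&=\sum_{k(\beta)=2}N(\beta)(\beta\cdot D)\,\beta\,q^\beta+\sum_{k(\beta)=3}N(\beta)(\beta\cdot D)\,q^\beta,\\
p*p&=\sum_{k(\beta)=3}N(\beta)\,\beta\,q^\beta+\sum_{k(\beta)=4}N(\beta)\,q^\beta .
\end{aligned}
\end{equation}
Here $p$ is the class of a point and $D,D_1,D_2$ are divisor classes.

Let $G(\beta)$ be the genus zero Gromov--Witten invariant of class $\beta$ with $k(\beta)-1$ point insertions. Replacing $N$ by $G$ in \eqref{eq:product} gives the small quantum product of Gromov--Witten theory. That product is associative \cite{Be,LT}; see also \cite[Section 2]{GP}.

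\begin{definition}
A nonzero class $\beta$ is \emph{good} on $X$ if one of the following holds, where $k=k(\beta)$.
\begin{enumerate}
\item $k\le0$, and there is no stable map of class $\beta$.
\item $k\ge1$, and every stable map of class $\beta$ whose image contains $k-1$ general points is the normalization of a nodal rational curve.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:open}
In a smooth projective family of rational surfaces with a line bundle $\beta$, the fibers on which $\beta$ is good form a Zariski open subset of the base.
\end{lemma}

\begin{proof}
The relative space of stable maps is proper over the base $T$. This settles the case $k\le0$. For $k\ge1$, the normalizations of nodal curves form an open subset of that space. So the tuples $(t,x_1,\dots,x_{k-1})$ for which some other stable map to $X_t$ passes through all the $x_i$ form a closed set. The good fibers correspond to the image of its complement under the smooth projection to $T$.
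\end{proof}

We will use this as follows. Suppose the base is irreducible, and each class in some set is good on at least one fiber. Then all of these classes are good on the very general fiber.

\begin{lemma}\label{lem:compare}
If $\beta$ is good and $k=k(\beta)\ge1$, then $N(\beta)=G(\beta)$.
\end{lemma}

\begin{proof}
Choose $k-1$ general points. By counting dimensions, they do not all lie on a member of $\overline{\cR}_\beta\setminus\cR_\beta$, and they are smooth points of each member of $\cR_\beta$ containing them all. Since $\beta$ is good, these members correspond bijectively to the pointed stable maps through the chosen points. At each of them the space of stable maps is smooth of the expected dimension. Moreover the evaluation of $H^0(\cO_{\PP^1}(k-2))$ at $k-1$ distinct points is an isomorphism. So each such curve contributes $1$ to $G(\beta)$. It is also a transverse intersection point of $\cR_\beta$ with the $k-1$ hyperplanes of $|\beta|$ defined by the points, so it contributes $1$ to $N(\beta)$.
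\end{proof}

\section{Rational curves which move}
\label{sec:moving}

We recall two facts about a map $f:\PP^1\to X$ which is birational onto a curve of class $\beta$. Put $k=k(\beta)$. First, the image moves in a family of rational curves of dimension at least $k-1$ \cite[II.1.2]{Ko}. Second, if $f$ is a general member of a family with pairwise distinct images, then the tangent space of the family injects into $H^0(N_f/\text{torsion})$, where $N_f$ is the normal sheaf \cite{AC}. The line bundle $N_f/\text{torsion}$ has degree $k-2-r$, where $r$ is the total ramification of $f$.

So if $k\ge1$, every component of the family of rational curves of class $\beta$ has dimension $k-1$. If $k\ge2$, the normalization of its general member is an immersion.

\begin{lemma}\label{lem:irreducible}
Suppose that $k(C)\ge1$ for every rational curve $C\subset X$, and let $k=k(\beta)\ge1$. Then a stable map of class $\beta$ through $k-1$ general points has domain $\PP^1$ and is birational onto its image.
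\end{lemma}

\begin{proof}
Let $\sum a_jC_j$ be the image cycle. Only finitely many classes can occur for the $C_j$, and $C_j$ contains at most $k(C_j)-1$ of the general points. Therefore
\[
k-1\le\sum_j\bigl(k(C_j)-1\bigr)\le k-\sum_j a_j ,
\]
so the cycle is integral. By stability there are no contracted components.
\end{proof}

\begin{definition}
A \emph{positive pair} $(X,E)$ consists of a rational surface $X$ and a smooth irreducible curve $E\in|-K_X|$ which meets every other irreducible curve of $X$.
\end{definition}

\begin{example}\label{ex:positive}
A Del Pezzo surface with any smooth anticanonical curve is a positive pair. Next let $E$ be a smooth plane cubic, and choose $p_1,\dots,p_n\in E$ so that $\cO_E(1),p_1,\dots,p_n$ are linearly independent in $\Pic E$. The blowup $X$ at these points, with the strict transform of $E$, is a positive pair. Indeed the restriction $\Pic X\to\Pic E$ is injective, while a curve disjoint from $E$ would lie in its kernel.
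\end{example}

\begin{proposition}\label{prop:moving}
If $(X,E)$ is a positive pair, then every nonzero class $\beta$ with $k(\beta)\ne1$ is good on $X$.
\end{proposition}

\begin{proof}
The curve $E$ has genus one. So every rational curve $C$ differs from $E$ and has $k(C)=C\cdot E\ge1$. This disposes of the classes with $k\le0$. Let $k=k(\beta)\ge2$. By Lemma \ref{lem:irreducible}, it suffices to show that the general member $C_b$ of any component $B$ of the family of rational curves of class $\beta$ is nodal.

Its normalization $f_b$ is an immersion, and $T_bB=H^0(N_{f_b})$ with $N_{f_b}\cong\cO(k-2)$. Suppose $C_b$ is not nodal. Then it has a point $z(b)$ with three branches, or with two tangent branches. Replace $B$ by a variety \'etale over it, so that these branches are marked by disjoint sections $a_i(b)$ with $f_b(a_i(b))=z(b)$. Differentiating, we find that for $\sigma\in H^0(N_{f_b})$ the value $\sigma(a_i)$ is the class of $dz(\sigma)$ modulo the tangent line of the $i$-th branch.

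Thus evaluation at three branches has rank at most $2$, and evaluation at two tangent branches has rank at most $1$. But evaluation of $H^0(\cO(k-2))$ at $j$ distinct points has rank $\min(j,k-1)$. Only two cases survive:
\begin{itemize}
\item $k=3$, there are three branches, and $z:B\to X$ is dominant;
\item $k=2$, and $z$ is not constant.
\end{itemize}
We note that a limit of the curves $C_b$ has only rational components, and so never contains $E$.

In the first case, every $x\in E$ is a point of multiplicity at least $3$ on some limit $C$ of the $C_b$. Since $C\cdot E=3$, this gives $\beta|_E\sim3x$. That holds for only nine points $x$, a contradiction.

In the second case $B$ is a curve. After a finite base change we may complete it to a smooth projective curve carrying a family of stable maps
\[
\pi:\cC\to B,\qquad F:\cC\to X,
\]
to which the sections $a_i$ extend. The curve $z(B)$ meets $E$, say at $x=z(b_0)$. The multiplicity of the cycle $C_{b_0}$ at $x$ is at least the number of marked branches, and $C_{b_0}\cdot E=2$. So we are dealing with two tangent branches, and $C_{b_0}|_E=2x$.

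Only four points $x$ satisfy $\beta|_E\sim2x$. Hence $z(B)\ne E$. Also, the general $C_b$ misses these four points, because the nonzero sections of $N_{f_b}\cong\cO$ vanish nowhere. So the general $C_b$ meets $E$ in two distinct points.

The fiber $\cC_{b_0}$ has at most two non-contracted components. By stability it has no contracted ones. So it is either irreducible, or the union of two components each of degree one against $E$. In both cases $\omega_{\cC/B}(F^*E)$ has degree zero on every component. It therefore has a generator $\eta$ on a neighborhood of $\cC_{b_0}$. For general $b$, the form $\eta_b$ spans the space of $1$-forms on $\cC_b$ with at most simple poles on $f_b^*E$.

Let $\Sigma$ be the support of the degree two divisor $f_{b_0}^*E$. It is mapped to $x$. Let $y$ be a local equation of $E$ at $x$, which we also regard as a function on $\cC$ near $\Sigma$. Since $\cC$ is Cohen--Macaulay, the map $(y,\pi)$ is finite and flat of degree two near $\Sigma$. So there $\cC$ is a double cover $w^2=\delta(y,b)$, with involution $\iota$, and $dy/w$ generates $\omega_{\cC/B}$. Write
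\[
\eta=h\,\frac{dy}{y},\qquad h=\frac gw ,
\]
where $g$ is a unit near $\Sigma$. Then
\[
\psi=\frac{h\circ\iota}{h}=-\frac{g\circ\iota}{g}
\]
is holomorphic near $\Sigma$. We evaluate it on $\Sigma$ in two ways.

For general $b$ near $b_0$, the two poles of $\eta_b$ are exchanged by $\iota$, and the residues there are the values of $h$. The residues sum to zero, so $\psi=-1$ at both poles. By continuity, $\psi=-1$ on $\Sigma$.

On the other hand, $a_1(b)$ and $a_2(b)$ are distinct points with the same nonzero value of $y$. So they are exchanged by $\iota$, and $y$ is a local coordinate on $\cC_b$ at each. Let $\xi_i$ be the tangent vector at $a_i(b)$ with $dy(\xi_i)=1$. Since the branches are tangent, $df_b(\xi_1)=df_b(\xi_2)$; call this vector $\xi$.

Let $\Omega$ be a rational $2$-form on $X$ with divisor $-E$. Contract $F^*\Omega$ with any lift of $\partial/\partial b$ and restrict to $\cC_b$. The result is a $1$-form with at most simple poles on $f_b^*E$. It is nonzero for general $b$, because $F$ is dominant, so it is a nonzero multiple of $\eta_b$. Using the lift along the section $a_i$, its value on $\xi_i$ is $\Omega(z'(b),\xi)$, which does not depend on $i$. Hence $h(a_1(b))=h(a_2(b))$, that is, $\psi(a_1(b))=1$. Letting $b\to b_0$ gives $\psi=1$ at the point $a_1(b_0)$ of $\Sigma$. This is a contradiction.
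\end{proof}

\section{A criterion for associativity}
\label{sec:criterion}

\begin{proposition}\label{prop:criterion}
Suppose that every nonzero class with $k\ne1$ is good on $X$. If all rational curves with $k=1$ are nodal, then every nonzero class is good and $*$ is associative. Conversely, if $X$ is a blowup of the plane and $*$ is associative, then all rational curves with $k=1$ are nodal.
\end{proposition}

\begin{proof}
There are no rational curves with $k\le0$. So by Lemma \ref{lem:irreducible}, the stable maps in a class with $k(\beta)=1$ are the normalizations of the finitely many rational curves in $|\beta|$. If these are nodal then $\beta$ is good. The first statement now follows from Lemma \ref{lem:compare}, since $*$ is then the Gromov--Witten product.

For the converse, let $k(\beta)=1$. Then $G(\beta)$ is the length of the finite scheme of stable maps \cite[Section 3]{GP}. Hence $\varepsilon(\beta)=G(\beta)-N(\beta)$ is nonnegative, and it is positive if $|\beta|$ contains a non-nodal rational curve.

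Let $A$ be ample. By \eqref{eq:product}, the $H^2$-component of $(p*p)*A-p*(p*A)$ is
\[
\sum_{k(\lambda)=3}\ \sum_{k(\beta)=1}N(\lambda)N(\beta)(\lambda\cdot\beta)(\beta\cdot A)\,\beta\,q^{\lambda+\beta}
\]
plus terms involving only the numbers $N$ of classes with $k\ge2$. The same expression with $G$ in place of $N$ vanishes. Subtract it and intersect with $A$. We see that associativity of $*$ forces
\[
\sum_{k(\lambda)=3}\ \sum_{k(\beta)=1}N(\lambda)\,\varepsilon(\beta)(\lambda\cdot\beta)(\beta\cdot A)^2\,q^{\lambda+\beta}=0 .
\]
If $N(\lambda)\varepsilon(\beta)\ne0$, then $\lambda$ and $\beta$ are the classes of two distinct irreducible curves. So every term is nonnegative. Now take $\lambda=H$, the class of a line, for which $N(H)=1$. A non-nodal rational curve of class $\beta$ has $H\cdot\beta>0$, and would give a positive term.
\end{proof}

\begin{corollary}\label{cor:delpezzo}
Let $X$ be any Del Pezzo surface. Then $*$ fails to be associative if and only if $K_X^2=1$ and $|-K_X|$ contains a cuspidal curve.
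\end{corollary}

\begin{proof}
Propositions \ref{prop:moving} and \ref{prop:criterion} apply. A singular curve $C$ with $k(C)=1$ has $C^2=2p_a(C)-1\ge1$. By the Hodge index theorem, $K_X^2=1$ and $C\in|-K_X|$. Such a curve has arithmetic genus one, so it has one node or one cusp.
\end{proof}

The exceptional surfaces exist, and they are also the exceptions in \cite[Lemma 9]{IKS} and \cite[Section 4.1]{DS}. Their linear systems have the same dimensions as on a general Del Pezzo surface of degree one, and their loci of rational curves have the expected dimensions. So genericity hypotheses on dimensions alone, like those of \cite[Section 1]{CM}, do not imply associativity.

\section{Discs near a chain of $(-2)$-curves}
\label{sec:chain}

This section is local and analytic. Let $\Delta$ be a disc with coordinate $s$, which we shrink freely. Let $\cN\to\Delta$ be a smooth family of surfaces, regarded as a germ along a chain $R=R_1\cup\dots\cup R_m$ of $(-2)$-curves in $\cN_0$. The classes of the $R_j$ may be transported to the nearby fibers. We make two assumptions.
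\begin{enumerate}
\item[(A)] There are arbitrarily small $s$ for which $\cN_s$ contains no compact curve.
\item[(B)] There is a nowhere vanishing relative holomorphic $2$-form $\Omega$ whose periods on $\cN_s$ over the classes $R_1,\dots,R_m$ are all equal, say to $P(s)$.
\end{enumerate}

\begin{lemma}\label{lem:model}
After a finite base change, there are holomorphic functions $U,V,y$ on $\cN$ and $y_0,\dots,y_m$ on $\Delta$ with the following properties.
\begin{enumerate}
\item We have $UV=\prod_{i=0}^m(y-y_i(s))$. For $s\ne0$, the map $(U,V,y)$ identifies $\cN_s$ with an open subset of the surface with this equation.
\item Let $1<j<m$. On $\cN_0$, near a point of $R_j$ which is smooth on $R$, the divisors of $y$ and $U$ are $R_j$ and $jR_j$.
\item For some $e\ge1$ we have $y_i(s)=s^e\eta_i(s)$, where the $\eta_i$ are holomorphic and the numbers $\eta_i(0)$ are distinct.
\end{enumerate}
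\end{lemma}

\begin{proof}
The chain contracts to the $A_m$ singularity $UV=y^{m+1}$. A deformation over a disc of the resolution of a rational singularity blows down to a deformation of the singularity \cite{Ri}. By versality, the blown down family is given by $UV=(\text{a monic polynomial in }y)$. After a base change this polynomial splits, with roots $y_i(s)$ vanishing at $0$. Translating $y$, we may assume $y_0=0$.

The image of the exceptional locus is an analytic germ which meets the central fiber only at the origin. By (A) it is the origin. So the contraction is an isomorphism off $R$. This proves (1), and it shows that the $y_i(s)$ are distinct for $s\ne0$. Statement (2) is the usual description of the resolution of $A_m$, after exchanging $U$ and $V$ if necessary.

For (3), write $\Omega=g\,dU\wedge dy/U$. The function $g$ is holomorphic and nowhere zero away from the origin of the blown down threefold. That threefold is normal, so $g$ extends to a unit. Average $g$ over the circle action $(U,V)\mapsto(\zeta U,\zeta^{-1}V)$. The result is a holomorphic function $g_0(y,s)$ with $g_0(0,0)=g(0)\ne0$.

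Fix $i\ne j$ and a small $s\ne0$. Join $y_i$ to $y_j$ by a simple arc $\gamma$ which avoids the other roots and has length at most $2|y_i-y_j|$. The set $S=\{y\in\gamma,\ |U|=|V|\}$ is a sphere of self-intersection $-2$ in $\cN_s$. Its class is therefore a root of the $A_m$ lattice, that is, $\pm(R_a+\dots+R_b)$. By (B), the period of $\Omega$ over $S$ is $\pm rP(s)$ for some integer $r$ with $1\le r\le m$. On the other hand,
\[
\int_S\Omega=\pm2\pi\sqrt{-1}\int_\gamma g_0\,dy=\pm2\pi\sqrt{-1}\,\bigl(g(0)+o(1)\bigr)(y_j-y_i)
\]
as $s\to0$. So all the differences $y_i-y_j$ vanish at $s=0$ to the same order $e$, namely the order of $P$.
\end{proof}

Now let $\cC\to\Delta$ be a proper flat family of nodal curves with $\cC_s\cong\PP^1$ for $s\ne0$, and let $\Gamma$ be a component of $\cC_0$. Let $\Theta$ be either a point of $\Gamma$ which is smooth on $\cC_0$, or a connected component of the closure of $\cC_0\setminus\Gamma$. In both cases $\Theta$ meets $\Gamma$ in one point.

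For $1<j<m$, a \emph{disc of level $j$} is a map $\varphi$ over $\Delta$ from a neighborhood of $\Theta$ to $\cN$ such that $\varphi(\Theta)\subset R$, and $\varphi|_\Gamma$ crosses $R_j$ transversally at a smooth point of $R$.

\begin{lemma}\label{lem:graph}
Let $\varphi$ be a disc of level $j$. For small $s\ne0$, it embeds the part of $\cC_s$ near $\Theta$ as a graph
\[
U=u(y,s)\prod_{i\in I}(y-y_i),\qquad V=u(y,s)^{-1}\prod_{i\notin I}(y-y_i)
\]
over a fixed disc in the $y$-line. Here $u$ is a unit on a bidisc, and $I\subset\{0,\dots,m\}$ has $j$ elements.
\end{lemma}

\begin{proof}
The function $y\circ\varphi$ vanishes on $\Theta$. By Lemma \ref{lem:model}(2) it is a local coordinate on $\Gamma$. So $\Theta$ is the fiber of $(y\circ\varphi,s)$ over the origin, and this map is proper from a neighborhood of $\Theta$ onto a bidisc.

A point $(y,0)$ with $y\ne0$ has a single preimage, at which the map is a local isomorphism. So the degree is one. No curve is contracted over $s\ne0$, since $\cC_s$ is irreducible and is not contained in the neighborhood. Hence the map is an isomorphism there.

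The functions $U\circ\varphi$ and $V\circ\varphi$ descend to holomorphic functions on the bidisc, and their product is $\prod(y-y_i(s))$. Unique factorization gives the stated form. Setting $s=0$ and using Lemma \ref{lem:model}(2) gives $|I|=j$.
\end{proof}

\begin{proposition}\label{prop:discs}
Consider finitely many discs of distinct levels. For small $s\ne0$, any two of the graphs meet transversally near $R$, and no three have a common point near $R$.
\end{proposition}

\begin{proof}
Take two discs, of levels $j$ and $j+\ell$ with $\ell>0$, and with data $(u,I)$ and $(u',I')$. Put $J=I\setminus I'$ and $J'=I'\setminus I$, so that $|J'|=|J|+\ell$. Define
\[
W(y,s)=u\prod_{i\in J}(y-y_i)-u'\prod_{i\in J'}(y-y_i).
\]
The differences of the $U$-coordinates and of the $V$-coordinates of the two graphs are
\[
W\prod_{i\in I\cap I'}(y-y_i)\qquad\text{and}\qquad-\frac{W}{uu'}\prod_{i\notin I\cup I'}(y-y_i).
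\]
For $s\ne0$ the two products have no common zero. So the intersection scheme of the graphs is $W=0$.

Since $W(y,0)$ vanishes to order exactly $|J|$ at $y=0$, the function $W(\cdot,s)$ has $|J|$ zeros near $0$, counted with multiplicity. Substitute $y=s^e\eta$ and divide by $s^{e|J|}$. The equation becomes
\begin{equation}\label{eq:rescaled}
u\prod_{i\in J}(\eta-\eta_i(s))=s^{e\ell}\,u'\prod_{i\in J'}(\eta-\eta_i(s)).
\end{equation}
At $s=0$ it has the $|J|$ simple roots $\eta_i(0)$, for $i\in J$. These extend to holomorphic roots $\theta_i(s)$, which account for all the zeros of $W$. So the zeros are simple, and the graphs meet transversally.

Since $J$ and $J'$ are disjoint and the $\eta_i(0)$ are distinct, \eqref{eq:rescaled} also gives
\begin{equation}\label{eq:order}
\operatorname{ord}_{s=0}\bigl(\theta_i(s)-\eta_i(s)\bigr)=e\ell .
\end{equation}
Now take three discs, of levels $j<j+\ell<j+\ell'$. Suppose their graphs have a common point for a sequence of values $s\to0$. Then a root $\theta_i$ for the first and second discs agrees identically with a root $\theta'_{i'}$ for the first and third. Their values at $s=0$ give $i=i'$. Then \eqref{eq:order} gives $\ell=\ell'$, which is false.
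\end{proof}

\section{Associativity of the quantum product for nine points}
\label{sec:nine}

Let $Z$ be a Del Pezzo surface of degree one. All members of the pencil $|-K_Z|$ are integral, and the pencil has a single base point $o$. Fix a smooth member $E$. For $t\in E$, let $Z_t$ be the blowup of $Z$ at $t$. We also write $E$ for the strict transform, which is anticanonical. The surface $Z_o$ is elliptic, and its fibers are the members of the pencil.

\begin{lemma}\label{lem:positive}
For all but countably many $t\in E$, the pair $(Z_t,E)$ is positive.
\end{lemma}

\begin{proof}
A curve on $Z_t$ disjoint from $E$ is the strict transform of a curve $C\subset Z$ with $C|_E=rt$. Here $r=C\cdot E>0$, since $E$ is ample on $Z$. For each class in $\Pic Z$ this allows only finitely many $t$.
\end{proof}

\begin{proposition}\label{prop:rigid}
Suppose that $|-K_Z|$ has no cuspidal member. Then every class $\beta$ with $k(\beta)=1$ is good on $Z_t$ for some $t\in E$.
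\end{proposition}

\begin{proof}
Suppose not. The stable maps of class $\beta$ which are not normalizations of nodal curves form a closed subset of the relative space of stable maps. This subset is proper over $E$, and by assumption it surjects onto $E$. So there is a nonconstant map $t:(\Delta,0)\to(E,o)$ and a family of such stable maps
\[
F:\cC\to\cX,\qquad f_s:\cC_s\to\cX_s=Z_{t(s)} .
\]
By Lemmas \ref{lem:positive} and \ref{lem:irreducible}, $\cC_s\cong\PP^1$ and $f_s$ is birational onto its image for all but countably many $s$. After shrinking $\Delta$, this holds for all $s\ne0$.

The class $\beta$ has degree one on the fibers of $Z_o$. So one component $\Gamma$ of $\cC_0$ maps isomorphically onto a section, and the other components map into fibers. By stability, each tree attached to $\Gamma$ has a non-contracted component. That tree must then map onto a singular fiber. By hypothesis, every singular fiber is a rational curve with one node.

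For each small $s\ne0$, the map $f_s$ has a critical point, or two points giving tangent branches, or three points with the same image. Choose a sequence $s\to0$ along which the same alternative occurs and these points converge in $\cC$. Away from the preimages of the singular fibers, $F$ is an embedding near $\cC_0$. So the limit points lie in $\Theta=f_0^{-1}(\Phi)$ for a single singular fiber $\Phi$. The set $\Theta$ is a point of $\Gamma$ or a tree attached to $\Gamma$.

Choose a neighborhood of $\Phi$ in $\cX$ which is disjoint from $E\times\Delta$ and has $\Phi$ as a deformation retract. In its universal cover, the preimage of $\Phi$ is an infinite chain of $(-2)$-curves $R_j$, $j\in\mathbb Z$. A generator $\tau$ of the deck group sends $R_j$ to $R_{j+1}$.

Since $\Theta$ is simply connected, $F$ lifts near $\Theta$ to a map $\varphi$. The section crosses $\Phi$ transversally at a smooth point, so we may assume that $\varphi|_\Gamma$ crosses $R_0$ in the same way. Choose $L$ with $\varphi(\Theta)\subset\bigcup_{|j|\le L}R_j$. Let $\cN$ be the germ of the cover along
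\[
R=R_{-L-1}\cup\dots\cup R_{3L+2}.
\]

We check the assumptions of Section \ref{sec:chain}. A compact curve in $\cN_s$ would project to a curve in $\cX_s$ disjoint from $E$. So (A) follows from Lemma \ref{lem:positive}. For (B), pull back a relative $2$-form on $\cX$ with divisor $-(E\times\Delta)$. The complement of $E\times\Delta$ in $\cX$ is a topologically trivial family over $\Delta$. In its homology every $R_j$ maps to the class of $\Phi$. So the periods are equal.

Make the base change of Lemma \ref{lem:model}. The maps $\tau^\ell\varphi$, for $0\le\ell\le2L+1$, are discs of distinct levels. By Lemma \ref{lem:graph}, $\varphi$ is an embedding on the part of $\cC_s$ near $\Theta$. In particular $f_s$ has no critical point there.

So we have two or three distinct points $a_i\in\cC_s$, converging to $\Theta$, with the same image. There are integers $\ell_i$ such that the points $\tau^{\ell_i}\varphi(a_i)$ coincide, and we may take the smallest $\ell_i$ to be $0$. The $\ell_i$ are distinct, because $\varphi$ is injective on $\cC_s$ near $\Theta$. For small $s$ they are at most $2L+1$, because the deck group acts properly and $\tau^\ell\varphi(\Theta)$ is disjoint from $\varphi(\Theta)$ for larger $\ell$.

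The covering map is a local isomorphism. We have therefore found two tangent graphs, or three concurrent graphs, among the discs $\tau^\ell\varphi$. This contradicts Proposition \ref{prop:discs}.
\end{proof}

We can now assemble the main result.

\begin{theorem}\label{thm:nine}
Let $Z$ be a Del Pezzo surface of degree one, and let $X$ be its blowup at a very general point. The product $*$ on $X$ is associative if and only if $|-K_Z|$ has no cuspidal member, and in that case every nonzero class is good on $X$.

In particular, for $n\le9$ every nonzero class is good on $X_n$, and the product $*$ on $X_n$ is associative.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:open} to the family of blowups of $Z$ at one point. By Lemma \ref{lem:positive} and Proposition \ref{prop:moving}, all nonzero classes with $k\ne1$ are good on $X$.

If $|-K_Z|$ has no cuspidal member, then the classes with $k=1$ are good by Proposition \ref{prop:rigid}. So $*$ is associative by Proposition \ref{prop:criterion}. A cuspidal member, on the other hand, misses the very general point. It gives a non-nodal rational curve with $k=1$ on $X$, and then $*$ is not associative, by the same proposition.

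A general pencil of plane cubics has no cuspidal member. So the statement for $X_9$ follows from Lemma \ref{lem:open}, applied over the space of nine-tuples of distinct points. For $n\le8$ it follows from Proposition \ref{prop:criterion} and the proof of Corollary \ref{cor:delpezzo}.
\end{proof}

\section{Associativity in general}
\label{sec:general}

Let $n$ be arbitrary, and write classes on $X_n$ as $\beta=dH-\sum m_iE_i$. The monomials $q^\beta$ with $d\ge11$ generate a closed ideal $I_{11}$ of $Q$.

\begin{theorem}\label{thm:general}
The following hold on $X_n$ for every $n$.
\begin{enumerate}
\item Every nonzero class with $k\ne1$ is good. Hence $D*p$ and $p*p$ are the Gromov--Witten products, and $*$ is associative if and only if all rational curves with $k=1$ are nodal.
\item A class with $k=1$ is good if at most nine of the $m_i$ are nonzero, or if some $m_i$ equals $1$ or $2$.
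\item The product $*$ is associative modulo $I_{11}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), combine Example \ref{ex:positive}, Proposition \ref{prop:moving} and Lemma \ref{lem:open}. Then apply Lemma \ref{lem:compare} and Proposition \ref{prop:criterion}.

For (2), by Lemma \ref{lem:irreducible} we must show that a rational curve $C$ in such a class is nodal. We may assume that $C$ is not one of the $E_i$. If at most nine $m_i$ are nonzero, then $C$ is disjoint from the other exceptional curves. It therefore maps isomorphically to a rational curve with $k=1$ on a very general blowup at no more than nine points. Theorem \ref{thm:nine} applies.

Suppose instead that $m_n\in\{1,2\}$, and let $C'\subset X_{n-1}$ be the image of $C$. It has $k(C')=1+m_n$, and it has multiplicity $m_n$ at the very general point $p_n$. By (1), the non-nodal rational curves in its class form a family of dimension at most $m_n-1$. If $m_n=1$, they are finite in number and miss $p_n$. If $m_n=2$, their singular points lie in a proper closed subset, which misses $p_n$. In both cases $C'$ is nodal, and hence so is $C$.

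For (3), suppose $N(\beta)\ne G(\beta)$. By (1) and (2), $\beta$ is the class of a rational curve with $k=1$ and with at least ten multiplicities $m_i\ge3$. Then $3d=1+\sum m_i\ge31$, so $d\ge11$. Thus $*$ agrees with the Gromov--Witten product modulo $I_{11}$.
\end{proof}

A Cremona transformation identifies a very general blowup with another very general blowup. So (2) applies to the whole Cremona orbit of a class. What we have not proved is the nodality of the rational curves with $k=1$ whose class, in every plane model, has at least ten nonzero multiplicities, all of them at least three. By (1), this statement is equivalent to the associativity of $*$ on all the $X_n$. The classes of least degree not covered by Theorem \ref{thm:general} are $(11;5,3^9)$ and $(11;4^2,3^8)$ on $X_{10}$.

\section{Enumerative consequences}
\label{sec:enum}

Goodness was proved above for all values of $k$, and not only for the values $k\le4$ which enter the product. Lemma \ref{lem:compare} therefore gives the following.

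\begin{corollary}
Let $\beta$ be a class on $X_n$. Suppose either that $k(\beta)\ge2$, or that $k(\beta)=1$ and $n\le9$. Then exactly $G(\beta)$ rational curves of class $\beta$ pass through $k(\beta)-1$ general points, and all of them are nodal.
\end{corollary}

In particular the recursions of \cite[Section 3]{GP} compute the degrees of all the loci $\cR_\beta$ on $X_9$. For the rigid curves there is a closed formula.

\begin{corollary}
Let $\beta$ be a class on $X_9$ with $k(\beta)=1$ and arithmetic genus $g\ge0$. Then $|\beta|$ contains exactly $n_g$ rational curves, each with $g$ nodes and no other singularity, where
\[
\sum_{g\ge0}n_gx^g=\prod_{i\ge1}(1-x^i)^{-12}=1+12x+90x^2+520x^3+2535x^4+\cdots .
\]
\end{corollary}

\begin{proof}
The class $S=\beta+gK$ has $S^2=-1$ and $k(S)=1$. On a rational elliptic surface with irreducible fibers it is therefore the class of a section, and $\beta$ is $S$ plus $g$ fibers. Bryan and Leung \cite[Theorem 1.2]{BL} show that the genus zero Gromov--Witten invariant of this class is $n_g$. These invariants are constant under deformation, so the previous corollary applies.
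\end{proof}

For $g\ge4$, the class $\beta=S-gK$ meets every $(-1)$-curve at least $g-1\ge3$ times. So \cite[Theorem 4.1]{GP} does not apply to it in any plane model.

\begin{example}
Take $g=4$ and $\beta=(12;4^8,3)$. There are exactly $2535$ rational plane curves of degree $12$ with multiplicity four at eight very general points and multiplicity three at a ninth. The strict transform of each of them on $X_9$ has four nodes and is otherwise smooth.
\end{example}

\end{document}
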